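\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cV}{\mathcal V}

\begin{document}
\title{Exact spectral gaps of the Temperley--Lieb correlated electron model and of quantum group invariant closed chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spectral gap of the quantum group invariant closed Temperley--Lieb chain is determined rigorously for every length $N\ge3$ and every loop weight $\delta\ge2$. The smallest real part of a nonzero level is $\delta(1-\cos(2\pi/N))$. The associated electron model is therefore gapless with closed boundary conditions, although its gap is $\delta-2$ with periodic ones. We also find the asymptotics of the lowest level with any fixed number of pseudoparticles, and we extend the gap formula to all closed Hecke chains above an explicit length.
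\end{abstract}

\section{Introduction}

Graded representations of the Temperley--Lieb (TL) algebra give integrable models of electrons with pair hopping, correlated hopping and spin exchange. An anisotropic example was constructed in \cite{FLR}. Lima-Santos, Roditi and Foerster \cite{LRF} derived its Bethe ansatz equations for two ways of forming a ring, the usual periodic one and a ``closed'' one which keeps the quantum group symmetry. These equations do not say which solutions correspond to states, or which state lies lowest. In the closed case the Hamiltonian is not Hermitian, and it is not even evident that the real parts of its levels are nonnegative.

Closed chains go back to Martin \cite{Martin}, and their Bethe equations were obtained in \cite{KZ,GPPR,Foerster}. Pallua and Prester \cite{PP} analysed the critical regime by relating each sector to a difference of two twisted XXZ chains. The intertwining relation behind this is due to Pasquier and Saleur \cite{PS}. For real deformation parameter, Sch\"utz \cite{Schutz} interpreted it as a duality of the asymmetric exclusion process conditioned on a low current. For periodic TL chains, the reduction to twisted XXZ chains was worked out, with multiplicities, by Aufgebauer and Kl\"umper \cite{AK}.

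Exact gaps are known in Hermitian situations. For the open chain with loop weight $\delta\ge2$ the gap is $\delta-2\cos(\pi/N)$. This was shown by Koma and Nachtergaele \cite{KN} in the XXZ representation, and recently by Ferydouni and Nachtergaele \cite{FN} for the spin-$s$ singlet chains, where the infinite volume gap $\delta-2$ is also obtained. At $\delta=2$ the closed chain is the Heisenberg ferromagnet on a ring. Its gap follows from the proof of Aldous' conjecture by Caputo, Liggett and Richthammer \cite{CLR}. We know of no determination of the gap of the closed chain for $\delta>2$, a range which includes the electron model.

Here we solve this problem, without any assumption on Bethe roots or on their completeness. Write $\delta=Q+Q^{-1}$ with $Q\ge1$, and let $e_p$ be the smallest real part of a level of the closed chain with $p$ pseudoparticles. One has $e_0=0$. Our main result is that, for all $N\ge3$ and $\delta\ge2$,
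\begin{equation}
e_p\ \ge\ e_1=\delta\Big(1-\cos\frac{2\pi}{N}\Big),\qquad 2\le p\le N/2, \label{main}
\end{equation}
with strict inequality if $\delta>2$. The higher sectors lie on a different scale: for fixed $p\ge2$ and $Q>1$,
\begin{equation}
e_p=\frac{2p(p-1)(Q-Q^{-1})\ln Q}{N}+O(N^{-3/2}\ln N). \label{asym}
\end{equation}
We further prove that for $Q>1$ all levels in every nontrivial irreducible representation of the Hecke algebra have positive real part. The smallest of these real parts is again $e_1$ once $N\ge1+2\pi^2\coth^2(\ln Q)$.

Section 2 recalls the model. Section 3 treats the periodic chain, which is elementary and is included for comparison. In section 4 we prove (\ref{main}), and in section 5 we prove (\ref{asym}). Hecke chains are the subject of section 6, and section 7 contains our conclusions.

\section{The Model}

Each site carries two even states, $|1\rangle$ (doubly occupied) and $|4\rangle$ (empty), and two odd, singly occupied states $|2\rangle,|3\rangle$. For $q>0$ set
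\[
\Psi=q^{1/2}|14\rangle-q^{1/2}|23\rangle+q^{-1/2}|32\rangle+q^{-1/2}|41\rangle ,
\]
and let $U_k$ be the Hermitian operator $|\Psi\rangle\langle\Psi|$ on the sites $k,k+1$. If $[a]$ is the parity of $|a\rangle$, then on three consecutive sites
\begin{equation}
U_{k+1}\,\Psi\otimes|a\rangle=(-1)^{[a]}|a\rangle\otimes\Psi,\qquad
U_{k}\,|a\rangle\otimes\Psi=(-1)^{[a]}\Psi\otimes|a\rangle . \label{move}
\end{equation}
The TL relations
\begin{equation}
U_k^2=\delta U_k,\qquad U_kU_{k\pm1}U_k=U_k,\qquad [U_k,U_l]=0\quad(|k-l|>1) \label{TL}
\end{equation}
hold with $\delta=2(q+q^{-1})\ge4$. We take $N\ge3$ and use throughout the notation
\[
\delta=Q+Q^{-1},\qquad Q=e^\eta,\qquad C=\cosh\eta,\qquad S=\sinh\eta .
\]
For a matrix $A$ we write $\re A=(A+A^\dagger)/2$. A lower bound on $\re A$ is also a lower bound on the real parts of the eigenvalues of $A$.

The periodic Hamiltonian is $H_{\rm per}=\sum_{k=1}^NU_k$, where $U_N$ acts on the sites $N,1$. The closed one is
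\begin{equation}
H=\sum_{k=1}^{N-1}U_k+GU_{N-1}G^{-1},\qquad G=\sigma_1\cdots\sigma_{N-1},\qquad \sigma_k=Q-U_k . \label{H}
\end{equation}
The $\sigma_k$ satisfy the braid relations and $(\sigma_k-Q)(\sigma_k+Q^{-1})=0$, which define the Hecke algebra. In particular $G\sigma_k=\sigma_{k+1}G$ for $k\le N-2$. We regard (\ref{H}) as an element of this algebra, for any $Q>0$.

The Hecke algebra is then semisimple, and its irreducible modules $\cV_\lambda$ are labelled by the partitions $\lambda$ of $N$ \cite{Jones,Ram}. The $U_k$ can be represented on $\cV_\lambda$ by real symmetric matrices. Since $Q^{-1}-U_k=\sigma_k^{-1}$, replacing $Q$ by $Q^{-1}$ in (\ref{H}) transposes $H$. We therefore assume $\eta\ge0$.

The modules on which (\ref{TL}) holds are the $\cV_{(N-p,p)}$ with $0\le p\le N/2$. They have dimension $\binom Np-\binom N{p-1}$, and $p$ is the number of pseudoparticles of \cite{LRF}. We define $e_p$ as the smallest real part of an eigenvalue of $H$ on $\cV_{(N-p,p)}$. In the electron model this module occurs $D_{N-2p}$ times \cite{KMN,AK}, where
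\begin{equation}
D_0=1,\qquad D_1=4,\qquad D_{n+1}=4D_n-D_{n-1}. \label{D}
\end{equation}
Thus, in the closed chain, the impurities of \cite{LRF} affect only the multiplicities.

\section{Spectral gap for periodic boundary conditions}

We have $H_{\rm per}\ge0$, and the state $|1\cdots1\rangle$ has zero energy. To bound the next level we square the Hamiltonian, as in \cite{FNW}. By (\ref{TL}), the product of the projectors $U_k/\delta$ and $U_{k+1}/\delta$ has norm $1/\delta$. Hence
\[
2|\langle U_kf,U_{k+1}f\rangle|\le\frac2\delta\|U_kf\|\,\|U_{k+1}f\|\le\langle f,(U_k+U_{k+1})f\rangle .
\]
Products of terms on disjoint bonds are nonnegative, so $H_{\rm per}^2\ge(\delta-2)H_{\rm per}$.

This bound is attained by one-pseudoparticle states of the kind found in \cite{LRF}. Let $|k\rangle$ have $\Psi$ on the sites $k,k+1$ and the state $|1\rangle$ elsewhere. For even $N$, (\ref{move}) shows that $\sum_k(-1)^k|k\rangle$ has energy $\delta-2$.

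For odd $N$ we also put the state $|2\rangle$ on the site $k+j$, where $2\le j\le N-1$, and call $\phi_j$ the sum of the resulting vectors over $k$. Then
\[
H_{\rm per}\phi_j=\delta\phi_j+\phi_{j-1}+\phi_{j+1},\qquad \phi_1=-\phi_{N-1},\quad\phi_N=-\phi_2 .
\]
So $\sum_{j=2}^{N-1}(-1)^j\phi_j$ has energy $\delta-2$. It is nonzero, because its component along $|1421\cdots1\rangle$ is $q^{1/2}$. The gap of the periodic electron model is therefore exactly $\delta-2$ for every $N\ge3$.

\section{Spectral gap for closed boundary conditions}

We first realize $H$ as a quotient of a chain with nearest neighbour interactions. For two rows this is the relation with the twisted XXZ chain used in \cite{PP}. We derive it for any $\lambda$, in the form needed in section 6.

Cut the diagram of $\lambda$ into segments $1,\dots,m$, each made of consecutive boxes of one row or one column. Number the boxes segment by segment, from left to right or from top to bottom. We require this numbering to be a standard tableau. The content of a box is its column index minus its row index. Let the segment $a$ have $N_a$ boxes and mean content $Nx_a/2$. Put $\chi_a=Q$ for a row and $\chi_a=-Q^{-1}$ for a column.

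Let $M$ be spanned by the words containing $N_a$ letters $a$ for each $a$. Let $\sigma_k$ act on the letters at $k,k+1$ by
\begin{equation}
aa\mapsto\chi_a\,aa,\qquad ab\mapsto ba,\qquad ba\mapsto ab+(Q-Q^{-1})\,ba\qquad(a>b). \label{words}
\end{equation}
This is the module induced from the characters $\chi_a$ of the blocks of the weakly decreasing word $w_0$.

Attach the box number $N+1-j$ to the site $j$, and call its content $c_j$. The seminormal form \cite{Ram}, with the generators taken in reverse order, provides a vector $v\ne0$ in $\cV_\lambda$ with two properties. First, $\sigma_kv=\chi_av$ if the sites $k,k+1$ both belong to the segment $a$. Second,
\begin{equation}
\sigma_j\cdots\sigma_{N-1}\sigma_{N-1}\cdots\sigma_j\,v=Q^{2c_j}v . \label{JM}
\end{equation}
By the first property, $w_0\mapsto v$ extends to a module map $\Phi:M\to\cV_\lambda$. It is onto, since $\cV_\lambda$ is irreducible.

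Suppose that the letters $a$ occupy the sites $i,\dots,j$ in $w_0$, and let $w'$ be $w_0$ with one $a$ deleted. Then $w'a=\sigma_{N-1}\cdots\sigma_jw_0$ and $aw'=\sigma_1\cdots\sigma_{i-1}w_0$. From (\ref{JM}) we get
\[
G\,\Phi(w'a)=Q^{2c_j}\sigma_1\cdots\sigma_{j-1}v=z_a\Phi(aw'),\qquad
z_a=Q^{2c_j}\chi_a^{N_a-1}=\pm Q^{Nx_a},
\]
where the sign is $+$ for a row. Define the twisted shift on all words by $\tau(wa)=z_a\,aw$. Every word ending in $a$ is obtained from $w'a$ by applying generators $\sigma_k$ with $k\le N-2$. Both $\tau$ and $G$ conjugate such a $\sigma_k$ into $\sigma_{k+1}$. Hence $\Phi\tau=G\Phi$, and
\begin{equation}
\Phi K=H\Phi,\qquad K=\sum_{k=1}^{N-1}U_k+\tau U_{N-1}\tau^{-1}. \label{quot}
\end{equation}
In particular, the characteristic polynomial of $H$ on $\cV_\lambda$ divides that of $K$.

We now spread the twist over the ring, by declaring the vectors $|w\rangle=Q^{-\sum_kkx_{w_k}}\,w$ orthonormal. In this basis $\tau$ is a constant times the cyclic shift, up to the signs of the $z_a$. So $K$ is the sum over all $N$ bonds of the operator
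\begin{equation}
|aa\rangle\mapsto(Q-\chi_a)|aa\rangle,\qquad
|ab\rangle\mapsto Q^{{\rm sgn}(a-b)}|ab\rangle-Q^{x_a-x_b}|ba\rangle\quad(a\ne b). \label{bond}
\end{equation}
If columns are present, the two exchange amplitudes of a pair $a,b$ may carry a common extra sign on the bond $(N,1)$.

For $\lambda=(N-p,p)$ with $p\ge1$ we take the two rows as segments, so that $x_1-x_2=(N-2p+2)/N$. We call the letters 2 particles and write $M_p$ for $M$. Let $W$ count the bonds with unequal letters, and let $R$ be the sum over all bonds of the hop $|12\rangle\mapsto|21\rangle$. On a ring the patterns $12$ and $21$ are equally frequent. Therefore $K=K_p(u_p)$, where
\begin{equation}
K_p(u)=CW-e^uR-e^{-u}R^\dagger,\qquad u_p=\eta\,\frac{N-2p+2}{N}. \label{Kp}
\end{equation}

By the Perron--Frobenius theorem, $K$ has a simple real eigenvalue $E_{\rm PF}$ of smallest real part, with a positive left eigenvector. This eigenvalue does not occur in $\cV_{(N-p,p)}$. To see this, consider $\Omega=\sum_wQ^{i(w)}w$, where $i(w)$ counts the pairs formed by a 1 and a 2 to its right. This positive vector is annihilated by $U_1,\dots,U_{N-1}$, so $\Phi\Omega=0$. A left eigenvector of $H$, composed with $\Phi$, is then a left eigenvector of $K$ which vanishes on $\Omega$. It cannot be a multiple of a positive vector. Thus every level $E$ of the sector $p\ge1$ is an eigenvalue of $K$ with
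\begin{equation}
E\ne E_{\rm PF},\qquad \re E\ge E_{\rm PF}. \label{PF}
\end{equation}

We can now go through the sectors. For $p=0$ we have $H=0$. For $p=1$ the matrix $K_1(\eta)$ is a circulant with $E_{\rm PF}=0$. Removing this eigenvalue leaves the $N-1$ levels
\begin{equation}
E_j=\delta\Big(1-\cos\frac{2\pi j}N\Big)-i(Q-Q^{-1})\sin\frac{2\pi j}N,\qquad j=1,\dots,N-1. \label{one}
\end{equation}
They correspond to the roots $\xi\ne-Q$ of the equation $\xi^N=(-Q)^N$ of \cite{LRF}, and they give the value of $e_1$ in (\ref{main}).

For $N=4$ and $p=2$ the module is two-dimensional, with $U_3=U_1$. Then $H=2(U_1+U_2)$ has the levels $2\delta\pm2$. Since $e_1=\delta$, (\ref{main}) holds in this case.

From now on let $N\ge5$ and $2\le p\le N/2$. Set
\[
\gamma=2-2\cos\frac{2\pi}N,\qquad\kappa=2-\gamma>0,\qquad c=\cosh u_p,\qquad\epsilon=\frac Cc-1 .
\]
Then $e_1=C\gamma$. Also $\epsilon\ge0$, with equality only for $\eta=0$. The operator
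\[
L=W-R-R^\dagger=\sum_{k=1}^N(1-P_{k,k+1}),
\]
where $P_{k,k+1}$ exchanges two sites, is minus the generator of the symmetric exclusion process. It annihilates the normalized constant vector $\omega$. The theorem of \cite{CLR} implies that, on any connected graph, this process has the same gap as a single random walk. For the ring this reads
\begin{equation}
L\ge\gamma\quad\mbox{on }\omega^\perp. \label{aldous}
\end{equation}
We decompose $K$ as
\begin{equation}
K=c\,(A+2\epsilon),\qquad A=L+\epsilon(W-2)+B,\qquad B=-\tanh u_p\,(R-R^\dagger). \label{A}
\end{equation}
Here $B$ is anti-Hermitian, and $B\omega=0$ because $R\omega=R^\dagger\omega=W\omega/2$. Since $W\ge2$, we obtain a first bound,
\begin{equation}
e_p\ge2(C-c)=\delta-2\cosh u_p . \label{crude}
\end{equation}
This is not enough for short chains or for small $\eta$. To treat all cases we need two facts about the decomposition
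\[
(W-2)\,\omega=\nu\omega+b,\qquad b\perp\omega .
\]

The first is the size of $\nu$ and $b$. The number of configurations with $W=2j$ is
\[
\frac Nj\binom{p-1}{j-1}\binom{N-p-1}{j-1}=\frac Np\binom pj\binom{N-1-p}{N-p-j}.
\]
So $W/2$ has a hypergeometric distribution, whose mean and variance give
\begin{equation}
\nu=\frac{2(p-1)(N-p-1)}{N-1}>0,\qquad\frac{\|b\|^2}{\nu}=\frac{2p(N-p)}{(N-1)(N-2)} . \label{moments}
\end{equation}

The second is that $b$ avoids the slowest modes of $L$. Let $n_x$ be the occupation number of the site $x$. Identify vectors with functions of the configuration, and consider
\[
f_\varphi=\sum_x\sum_{j=1}^{N-1}\varphi(j)\,n_xn_{x+j},\qquad\varphi(j)=\varphi(N-j).
\]
The operator $L$ replaces $\varphi(j)$ by $4\varphi(j)-2\varphi(j-1)-2\varphi(j+1)$, with the conventions $\varphi(0)=\varphi(1)$ and $\varphi(N)=\varphi(N-1)$. A basis of eigenfunctions is
\[
\varphi_l(j)=\cos\frac{2\pi l(j-\frac12)}{N-1},\qquad 0\le 2l\le N-2,
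\]
with eigenvalues $4-4\cos(2\pi l/(N-1))$. For $l=0$ the function $f_\varphi$ is constant. As $W=2p-2\sum_xn_xn_{x+1}$, the vector $b$ is a combination of the $f_{\varphi_l}$ with $l\ge1$. It therefore lies in the spectral subspace where
\begin{equation}
L\ge\mu,\qquad\mu=4-4\cos\frac{2\pi}{N-1}\ge2\gamma . \label{mu}
\end{equation}

There are now two cases.

\medskip\noindent
(i) $\epsilon\nu\le\gamma$. We use an indefinite form, in the manner of the inertia theorems of \cite{OS}. Let $X=1-2|\omega\rangle\langle\omega|$. With respect to $\mathbb C\omega\oplus\omega^\perp$,
\[
X(A-\gamma)=\begin{pmatrix}\gamma-\epsilon\nu&-\epsilon b^\dagger\\ \epsilon b&A_\perp-\gamma\end{pmatrix},
\]
where $A_\perp$ is the compression of $A$ to $\omega^\perp$. By (\ref{aldous}), $\re A_\perp\ge\gamma$. The off-diagonal blocks drop out of the Hermitian part, so $\re[X(A-\gamma)]\ge0$. Consequently $\langle f(t),Xf(t)\rangle$ is nondecreasing along $f(t)=e^{t(A-\gamma)}f$.

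Suppose that $A$ had two distinct eigenvalues with real part below $\gamma$. Some combination $f\ne0$ of their eigenvectors is orthogonal to $\omega$. For this $f$ we have $\langle f,Xf\rangle=\|f\|^2>0$, while $f(t)\to0$ as $t\to\infty$. This is a contradiction.

Hence at most one eigenvalue of $A$ has real part below $\gamma$. If there is one, it is the one corresponding to $E_{\rm PF}$. By (\ref{PF}),
\[
e_p\ge c(\gamma+2\epsilon)=C\gamma+(C-c)\kappa .
\]
This is at least $e_1$, and it exceeds $e_1$ if $\eta>0$.

\medskip\noindent
(ii) $\epsilon\nu>\gamma$. We show that
\begin{equation}
L-\gamma+\epsilon(W-2+\kappa)>0. \label{pos}
\end{equation}
The left side increases with $\epsilon$, so it suffices to prove this with $\epsilon$ replaced by $\epsilon_0=\gamma/\nu$. Take $f=\alpha\omega+y$ with $y\perp\omega$, and let $y_1$ be the projection of $y$ on the subspace (\ref{mu}). By (\ref{aldous}) and $\langle y,(W-2)y\rangle\ge0$, the quadratic form at $f$ is at least
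\begin{align*}
&\epsilon_0\kappa\|f\|^2-2\epsilon_0|\alpha|\,\|b\|\,\|y_1\|+(\mu-\gamma)\|y_1\|^2\\
&\qquad\ge\ \epsilon_0\Big(\kappa-\frac{\gamma}{\mu-\gamma}\,\frac{\|b\|^2}{\nu}\Big)\|f\|^2 .
\end{align*}
For $N\ge6$ the bracket is positive, because $\kappa\ge1$, $\gamma/(\mu-\gamma)\le1$ and, by (\ref{moments}),
\[
\frac{\|b\|^2}{\nu}\le\frac{N^2}{2(N-1)(N-2)}\le\frac9{10}.
\]
For $N=5$ we have $p=2$, $\|b\|^2=\nu$, $\mu=4$ and $\gamma=(5-\sqrt5)/2<7/5$. The bracket then exceeds $3/5-7/13>0$.

This proves (\ref{pos}), which says that $\re A>\gamma-\epsilon\kappa$. Therefore
\[
e_p>c(\gamma-\epsilon\kappa+2\epsilon)=c(1+\epsilon)\gamma=C\gamma .
\]

\medskip
The two cases establish (\ref{main}) for every $N\ge3$ and $\delta\ge2$, with strict inequality for $\delta>2$.

For the closed electron model the conclusion is as follows. The level $0$ has multiplicity $D_N$. All other levels satisfy
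\begin{equation}
\re E\ \ge\ 2(q+q^{-1})\Big(1-\cos\frac{2\pi}N\Big). \label{electron}
\end{equation}
Equality holds only for the conjugate pair $E_1,E_{N-1}$, each of multiplicity $D_{N-2}$. Moreover, by (\ref{crude}), the spectrum in the half-plane $\re E<\delta-2\cosh(\eta-2\eta/N)$ consists only of $0$ and of levels (\ref{one}). For large $N$ the number of distinct levels identified in this way is of order $\sqrt N$.

\section{Lowest level with $p$ pseudoparticles}

We now fix $p\ge2$ and $\eta>0$, and let $N$ be large. Constants may depend on $p$ and $\eta$. The leading term of (\ref{asym}) is
\[
E_*=4\eta S\,p(p-1)/N .
\]

For the lower bound, consider $K_r(\eta-s)$ with $1\le r\le p$ and $s$ small. With $c=\cosh(\eta-s)$, its Hermitian part is $cL+(C-c)W$. We claim that
\begin{equation}
\re K_r(\eta-s)\ \ge\ 2rSs-O(s^2+|s|/N). \label{dilute}
\end{equation}
For $s\le0$ this follows from $L\ge0$ and $W\le2r$.

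For $s>0$ we must show that particles are rarely adjacent. Given a unit vector $f$, set $\rho(j)=\sum_x\|n_xn_{x+j}f\|^2$. Then $\langle f,Wf\rangle=2r-2\rho(1)$ and $\sum_{j=1}^{N-1}\rho(j)=r(r-1)$. For $1\le j\le N-2$ we have
\[
\|n_xn_{x+j+1}f\|=\|n_xn_{x+j}P_{x+j,x+j+1}f\| .
\]
The triangle inequality therefore gives
\[
\sum_{j=1}^{N-2}\big(\sqrt{\rho(j+1)}-\sqrt{\rho(j)}\big)^2\le\sum_{x,k}\|n_x(1-P_{k,k+1})f\|^2=2r\langle f,Lf\rangle .
\]
For any integer $1\le\ell\le N-1$, some $j\le\ell$ has $\rho(j)\le r^2/\ell$. By the Cauchy--Schwarz inequality,
\[
\rho(1)\le2r^2/\ell+4r\ell\,\langle f,Lf\rangle .
\]
Choose $\ell=\min\{N-1,\lfloor1/(8r(C-c))\rfloor\}$. The contribution of the last term is then absorbed by $cL$, and we are left with $\re K_r\ge(C-c)(2r-4r^2/\ell)$. This is (\ref{dilute}). Taking $r=p$ and $s=2\eta(p-1)/N$, we find
\begin{equation}
e_p\ge E_*-O(N^{-2}). \label{lower}
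\end{equation}

There is no variational principle for the upper bound, and we must find an eigenvalue of $K$ which survives in the quotient (\ref{quot}). We do this by comparing two traces.

Let $F:M_{p-1}\to M_p$ be the lowering operator of $U_Q(sl_2)$. On the words (\ref{words}) it is the sum over all ways of changing one 1 into a 2. The weight of a term is $Q^{l_1-l_2}$, where $l_a$ counts the letters $a$ to the left of the changed site. The map $F$ commutes with $U_1,\dots,U_{N-1}$ and is injective for $p\le N/2$. Since $M_{p-1}$ does not contain $\cV_{(N-p,p)}$, we have $\Phi F=0$. Counting dimensions, the image of $F$ is the kernel of $\Phi$.

Let $\tau'$ be the shift on $M_{p-1}$ with twists $z_1'=z_1/Q$ and $z_2'=Qz_2$. Then $\tau F=F\tau'$, which is the relation of \cite{PS,Schutz}. Indeed, the terms in which $F$ leaves the transported letter unchanged agree by the choice of $z'_a$. The remaining terms agree because $Q^{N-2p+1}z_2=z_1'$. As $z_1'/z_2'=Q^{N-2p}$, we conclude that
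\begin{equation}
\tr_{\cV_{(N-p,p)}}e^{-tH}=\tr e^{-tK_p(u_p)}-\tr e^{-tK_{p-1}(u')},\qquad u'=\eta-\frac{2\eta p}N . \label{trace}
\end{equation}
We evaluate this at the time $t\asymp N^{3/2}$ defined by
\[
2t\sinh u_p=N\Big(n+\frac1p\Big),\qquad n=\lfloor\sqrt N\rfloor .
\]
At this time the drift carries $p$ equally spaced particles back to their initial configuration. We shall see that a return is very unlikely for $p-1$ particles.

All entries of $e^{-tK_p(u_p)}$ are sums of nonnegative weights of paths. Keep only the diagonal entry for the positions $y_j=\lfloor jN/p\rfloor$, measured in the direction of the hop $R$. Keep also only the paths along which no two particles are adjacent. On these paths $W=2p$. Their total weight is $e^{-2p(C-\cosh u_p)t}$ times their probability for $p$ independent walks with jump rates $e^{\pm u_p}$.

The configuration returns if the walk $j$ ends at $y_{j+1}+nN$ for each $j$. This point is within distance 1 of the mean endpoint. By the local central limit theorem, the event has probability at least a constant times $t^{-p/2}\asymp N^{-3p/4}$. Two walks can become adjacent only if one of them leaves its mean trajectory by more than $N/(4p)$. By Doob's inequality for the exponential martingale, this has probability at most $\exp(-{\rm const}\cdot N^2/t)$, which is smaller than any power of $N$. Finally $2p(C-\cosh u_p)=E_*+O(N^{-2})$. Hence, for large $N$,
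\begin{equation}
\tr e^{-tK_p(u_p)}\ge N^{-p}e^{-tE_*}. \label{tr1}
\end{equation}

In a closed path the net number of hops is a multiple of $N$. So
\[
\tr e^{-tK_{p-1}(u)}=\sum_{l\in\mathbb Z}Z_l\,e^{lNu},
\]
with $Z_l\ge0$ independent of $u$. Put $Y=2(p-1)St$. Since $S/\sinh u_p=1+O(1/N)$,
\[
Y=N\Big((p-1)n+1-\frac1p\Big)+O(\sqrt N).
\]
Thus $|lN-Y|\ge N/(2p)$ for every integer $l$. With $\zeta=4p^2N^{-1}\ln N$, this implies $1\le N^{-2p}\sum_\pm e^{\pm\zeta(lN-Y)}$. Therefore
\[
\tr e^{-tK_{p-1}(u')}\le N^{-2p}\sum_\pm e^{\mp\zeta Y}\,\tr e^{-tK_{p-1}(u'\pm\zeta)} .
\]
By (\ref{dilute}), every eigenvalue $E$ of $K_{p-1}(u'\pm\zeta)$ satisfies $t\re E\ge tE_*\mp\zeta Y-o(1)$. There are at most $N^{p-1}$ eigenvalues, so
\begin{equation}
\tr e^{-tK_{p-1}(u')}\le3N^{-p-1}e^{-tE_*}. \label{tr2}
\end{equation}

Combining (\ref{trace})--(\ref{tr2}), we get
\[
\tfrac12N^{-p}e^{-tE_*}\le\tr_{\cV_{(N-p,p)}}e^{-tH}\le N^pe^{-te_p}.
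\]
Hence $e_p\le E_*+O(N^{-3/2}\ln N)$. Together with (\ref{lower}), this proves (\ref{asym}).

\section{Spectral gap for closed Hecke chains}

The closed $n$-state chains of \cite{KZ} and the closed t-J chain of \cite{Foerster} involve modules $\cV_\lambda$ with more than two rows. We now allow any $\lambda\ne(N)$ and assume $\eta>0$.

Consider first the hooks $\lambda=(N-k,1^k)$. Such a module is the $k$-th exterior power of $\cV_{(N-1,1)}$, with $\sigma_i$ acting as $Q^{1-k}\Lambda^k\sigma_i$ \cite{Jones}. On $\cV_{(N-1,1)}$ each $U_i$ has rank one. It follows that $U_i$ acts on the exterior power as the sum of its actions on the factors. Conjugation by $G$ preserves this property, so it holds for $H$ as well. The levels are thus those of free fermions,
\begin{equation}
E_{j_1}+\dots+E_{j_k},\qquad1\le j_1<\dots<j_k\le N-1. \label{hooks}
\end{equation}

For a general $\lambda$, let the $i$-th diagonal box have $\alpha_i$ boxes to its right and $\beta_i$ boxes below it. Then $\sum_i(\alpha_i+\beta_i+1)=N$, and $h=\alpha_1+\beta_1+1$ is the length of the largest hook. As segments we take, for $i=1,2,\dots$ in turn, the row starting at the $i$-th diagonal box and then the column below that box, if it is not empty. The resulting tableau is standard. The values of $x_a$ are $\alpha_i/N$ for the rows and $-(\beta_i+1)/N$ for the columns. Consequently
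\begin{equation}
|x_a-x_b|\le x_1-x_2=\frac hN\le1,\qquad\sum_a|x_a|\le1 . \label{xs}
\end{equation}

With three or more letters, the terms $Q^{{\rm sgn}(a-b)}$ of (\ref{bond}) no longer add up to $CW$. We compensate for this by a telescoping term. Define $\psi_1=0$ and $\psi_{a+1}=\psi_a+|x_{a+1}-x_a|$. For $a>b$ put
\[
\theta=|x_a-x_b|,\qquad d=\psi_a-\psi_b .
\]
By (\ref{xs}), the closed path $x_1,x_2,\dots,x_m,x_1$ has length at most 2. Each of its two parts between $x_b$ and $x_a$ has length at least $\theta$. Hence $\theta\le d\le2-\theta$.

On each bond we add the diagonal term $S(\psi_{w_{k+1}}-\psi_{w_k})$, which leaves $K$ unchanged. On the states $|ab\rangle,|ba\rangle$ the Hermitian part of the bond operator becomes
\[
\begin{pmatrix}C+(1-d)S&\mp\cosh\theta\eta\\ \mp\cosh\theta\eta&C-(1-d)S\end{pmatrix}.
\]
We have $|1-d|\le1-\theta$ and $\sinh\theta\eta\le\theta S$. The smaller eigenvalue therefore satisfies
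\[
C-\sqrt{(1-d)^2S^2+\cosh^2\theta\eta}\ \ge\ C-\sqrt{C^2-2\theta(1-\theta)S^2}\ \ge\ \frac{S^2}{C}\,\theta\Big(1-\frac hN\Big).
\]
On $|aa\rangle$ the bond operator equals $0$ or $\delta$. Summing over the bonds, we find that $\re K$ is bounded below by the diagonal operator
\[
\frac{S^2}C\Big(1-\frac hN\Big)\sum_{k=1}^N|x_{w_{k+1}}-x_{w_k}| .
\]
Every word contains the letters 1 and 2, and the ring joins them along two arcs. The last sum is thus at least $2h/N$. By (\ref{quot}), every level of $H$ on $\cV_\lambda$ obeys
\begin{equation}
\re E\ \ge\ \delta\,\tanh^2\!\eta\ \frac{h(N-h)}{N^2}. \label{hecke}
\end{equation}

If $\lambda$ is not a hook, then $h(N-h)\ge N-1$. In any finite-dimensional representation of the Hecke algebra, the nonzero levels with
\[
\re E<\delta\tanh^2\!\eta\ \frac{N-1}{N^2}
\]
are therefore of the form (\ref{hooks}). In particular, at every length, all levels with $\lambda\ne(N)$ have positive real part. Since $1-\cos(2\pi/N)<2\pi^2/N^2$, we also obtain
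\begin{equation}
\min_{\lambda\ne(N)}\ \min_{E\in{\rm spec}(H|\cV_\lambda)}\re E=\delta\Big(1-\cos\frac{2\pi}N\Big)
\qquad\mbox{for }N\ge1+2\pi^2\coth^2\eta , \label{heckegap}
\end{equation}
and the minimum is attained only at $\lambda=(N-1,1)$.

\section{Conclusions}

The gap of the TL electron model has been found exactly, at every length, for both boundary conditions of \cite{LRF}. The periodic chain has the gap $\delta-2$. The single term which restores the quantum group symmetry changes it into $\delta(1-\cos(2\pi/N))$, which vanishes as $N^{-2}$. In the closed chain the sectors with a fixed number $p\ge2$ of pseudoparticles begin at the larger scale $p(p-1)/N$. These statements on the closed chain depend only on the algebra. They hold in every TL model with $\delta>2$, graded or not, in which the corresponding sectors occur.

For general Hecke representations we have proved positivity at all lengths, but the exact formula (\ref{heckegap}) only above an explicit length. At $Q=1$ the formula holds for all $N\ge3$ by \cite{CLR}. Whether the restriction on $N$ can be removed for $Q>1$ remains open.

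\end{document}
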